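\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ql}{{\mathbb Q}_{\ell}}
\newcommand{\Zl}{{\mathbb Z}_{\ell}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Sha}{{\rm Sha}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Pic}{{\rm Pic}}

\title[Cycle classes over number fields]
{Cycle classes in continuous $\ell$-adic cohomology over number fields}
\author{Claude}
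\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that on a CM abelian variety over any number field, a cycle with trivial cohomology class and trivial $\ell$-adic Abel-Jacobi invariant vanishes in continuous $\ell$-adic cohomology, as conjectured by Esnault and Harris. We prove the same for abelian varieties without extra endomorphisms (for all $\ell$ in the case of $0$-cycles, for almost all $\ell$ in general), for K3 surfaces of odd Picard number, for most surfaces in $\PP^3$, and for a family of Shimura surfaces over $\QQ$.
\end{abstract}
\maketitle

\section*{Introduction}

On a smooth projective variety $X$ over a number field $k$, Bloch and Beilinson expect an element of $CH^n(X)_\QQ$ to be detected by two invariants, its cohomology class and its Abel-Jacobi invariant (see \cite{Bei87}). For instance, a $0$-cycle in the Albanese kernel should be torsion. Over $\CC$ this is false as soon as $X$ carries a non-zero holomorphic $2$-form \cite{Mum68}, and for such $X$ the prediction is wide open.

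\medskip

Jannsen's continuous cohomology \cite{Jan88} supplies a third invariant against which the prediction can be tested. The class $\cl(z)\in H^{2n}_{\rm cont}(X,\Ql(n))$ of a cycle $z$ has three successive components
$$\cl^i(z)\in H^i(k,H^{2n-i}(X_{\bar k},\Ql(n))),\qquad i=0,1,2,$$
each defined when the preceding ones vanish. The first two are the cohomology class and the $\ell$-adic Abel-Jacobi invariant. So the third should carry no information.

\begin{conj}[Esnault-Harris, after Beilinson {\cite[Conj.~0.1]{EH17}}]\label{conj}
Let $z\in CH^n(X)_\QQ$. If $\cl^0(z)=0$ and $\cl^1(z)=0$, then $\cl^2(z)=0$.
\end{conj}

Raskind proved the analogue for $0$-cycles over global function fields \cite[Thm.~0.1]{Ras95}. Esnault and Harris proved the conjecture when $z$ is a Chern class of a flat automorphic bundle on a projective Shimura variety. In their situation the Hecke algebra confines $\cl^2(z)$ to a part of $H^{2n-2}$ which is spanned by algebraic classes.

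\medskip

The difficulty lies in the transcendental part. The Galois representation $H^{2n-2}(X_{\bar k},\Ql(n))$ has weight $-2$, the one weight excluded from Jannsen's Hasse principle for $H^2$ \cite{Jan89}. In this weight the obstruction to a Hasse principle is controlled by a Selmer group of weight $0$, whose vanishing is part of the Bloch-Kato conjecture \cite{BK90}. It is known only in special automorphic situations. The model is Flach's theorem \cite{Fla92}, applied in \cite{LS96} to the square of a modular elliptic curve over $\QQ$. The result below needs no such input, and concerns arbitrary cycles.

\begin{thm}\label{main}
Let $k$ be a number field and $\ell$ a prime number. Conjecture~\ref{conj} is true in each of the following cases.
\begin{itemize}
\item[1)] $X$ is an abelian variety which has complex multiplication over $\bar k$.
\item[2)] $X$ is an abelian variety such that $\End(X_{\bar k})$ has center $\ZZ$, and either $n\in\{1,2,\dim X\}$, or $X$ has potentially good reduction above $\ell$.
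\item[3)] $X$ is a K3 surface which has odd geometric Picard number, or has complex multiplication.
\item[4)] $X\subset\PP^3$ is a smooth surface of given degree $\ge 4$, lying outside a thin subset (depending on $\ell$) of the set of $k$-points of the parameter space.
\item[5)] $k=\QQ$, and $X$ is a Shimura surface of neat level for the group $B^\times/F^\times$, where $B$ is a totally indefinite quaternion division algebra over a real quadratic field $F$.
\end{itemize}
\end{thm}

The hypotheses in 1), 2), 3) are stable under finite extensions of $k$, and those in 1) and 2) allow arbitrary dimension. By 3), any two $k$-points of a K3 surface of odd geometric Picard number have the same class in continuous cohomology. Section~\ref{global} contains consequences for Fermat hypersurfaces, powers of curves and flat bundles. With finite coefficients no hypothesis on endomorphisms or Picard numbers is needed.

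\begin{thm}\label{finite}
Let $X$ be any K3 surface or any abelian variety over $k$. In the second case assume that $n\in\{1,2,\dim X\}$, or that $X$ has potentially good reduction above $\ell$. If $z\in CH^n(X)$ satisfies $\cl^0(z)=0$ and $\cl^1(z)=0$, there is an integer $N\ge1$ such that the class of $Nz$ in $H^{2n}(X,\ZZ/\ell^m(n))$ is zero for all $m$.
\end{thm}

The proof has a local and a global part. Locally, we show that $\cl^2(z)$ vanishes over every completion of $k$. For $0$-cycles this holds for every $X$ and every $\ell$ (Theorem~\ref{local}). Globally, duality turns $\cl^2(z)$ into a linear form on a Selmer group of weight $0$. We do not prove that this group is zero. We use instead the freedom to remove primes from the base, each of which imposes a new local condition. The condition is non-trivial when Frobenius has a fixed vector, and we show that enough such primes kill the whole group (Proposition~\ref{fixed}). Fixed vectors come from zero weights, from orthogonal transformations of suitable determinant, and from complex conjugation. In the CM case the useful primes have degree $2$ over a subfield, so they form a set of density zero in $k$.

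\medskip

The ingredients of the global part are classical. Locally trivial classes were studied through $\ell$-adic monodromy groups by Serre \cite{Ser64}. Killing a dual Selmer group by auxiliary primes is familiar from Wiles \cite{Wil95}. The role of Tate classes in special fibers goes back to Mildenhall \cite{Mil92} and Flach \cite{Fla92}. In the local part we pair $0$-cycles with classes in $H^2(X,\Ql(1))$; the relation of $\cl^2$ to this Brauer pairing was studied by Welters \cite{Wel03}.

\medskip

We do not prove Conjecture~\ref{conj} in general (see Remark~\ref{left}), and we prove no vanishing in the Chow groups themselves.

\subsection*{Conventions}
The absolute Galois group of a field $K$ is $\Gamma_K$. Varieties are equidimensional, and $\bar X=X_{\bar K}$. Cohomology is continuous cohomology, and $H^i(X,n)$ stands for $H^i_{\rm cont}(X,\Ql(n))$. For a finite set $S$ of places of $k$, always containing those above $\ell$ and $\infty$, we write $\Gamma_S$ for the Galois group of the maximal extension unramified outside $S$. A {\it representation} of $\Gamma_k$ is a continuous finite-dimensional representation of some $\Gamma_S$ over a finite extension $E$ of $\Ql$.

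\section{Cycle classes and Galois cohomology}

\subsection{Review of cycle classes}\label{review}

Let $X$ be smooth projective of dimension $d$ over a number field or a $p$-adic field $K$, and let $1\le n\le d$. Throughout we put
\begin{equation}\label{VW}
r=d+1-n,\qquad V=H^{2n-2}(\bar X,n),\qquad W=H^{2r}(\bar X,r).
\end{equation}
Poincar\'e duality gives $W=V^*(1)$. The Hochschild-Serre spectral sequence \cite{Jan88}
$$E_2^{ij}=H^i(K,H^j(\bar X,n))\Longrightarrow H^{i+j}(X,n)$$
degenerates by hard Lefschetz \cite{Del68}, and $E_2^{ij}=0$ for $i>2$. For the resulting filtration we thus have
$$F^2H^{2n}(X,n)=H^2(K,V).$$
Let $F^2CH^n(X)\subset CH^n(X)_\QQ$ be the inverse image of this subspace under $\cl$. Conjecture~\ref{conj} says that $\cl$ is zero on $F^2CH^n(X)$. The filtration is compatible with products, correspondences and extensions of the ground field. Restriction to a finite extension is injective on $H^{2n}(X,n)$, so the vanishing of $\cl(z)$ can be checked over such an extension.

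Now let $K=k$ be a number field and $z\in F^2CH^n(X)$. For $S$ large, $X$ has a smooth projective model $\CX_S$ over the ring of $S$-integers, and $z$ extends to a relative cycle on it. Its class $\cl_S(z)\in H^{2n}(\CX_S,n)$ restricts to $\cl(z)$. The Leray spectral sequence of $\CX_S$ has terms $H^i(\Gamma_S,H^j(\bar X,n))$ \cite[II.2.9]{Mil06} and degenerates as well. Inflation from $\Gamma_S$ to $\Gamma_k$ is injective on $H^0$ and on $H^1$. Hence
\begin{equation}\label{clS}
\cl_S(z)\in H^2(\Gamma_S,V).
\end{equation}
For each finite place $v$, the restriction of $\cl_S(z)$ to $H^2(k_v,V)$ is $\cl(z_{k_v})$.

\subsection{Locally trivial classes}

For a representation $M$ of $\Gamma_k$ we set
$$\Sha(k,M)=\ker\Big(H^1(k,M)\to\prod_v H^1(k_v,M)\Big),$$
where $v$ runs through {\it all} finite places. If $M$ is unramified outside $S$, a cocycle representing such a class is zero on the inertia groups outside $S$. So $\Sha(k,M)$ is contained in the finite-dimensional space $H^1(\Gamma_S,M)$.

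\begin{lem}\label{formal}
The formation of $\Sha(k,M)$ commutes with direct sums and with finite extensions of $E$. Let $k'/k$ be a finite extension.
\begin{itemize}
\item[1)] If $\Sha(k',M)=0$, then $\Sha(k,M)=0$.
\item[2)] For a representation $M'$ of $\Gamma_{k'}$, one has $\Sha(k',M')\cong\Sha(k,\Ind_{k'}^kM')$.
\end{itemize}
\end{lem}
\begin{proof}
The first assertion is clear. Restriction to $k'$ is injective and preserves local triviality, which gives 1). For 2), apply Shapiro's lemma to $k$ and to each $k_v$. The local version reads $H^1(k_v,\Ind_{k'}^kM')=\bigoplus_{w|v}H^1(k'_w,M')$.
\end{proof}

\begin{prop}\label{hasse}
If $\Sha(k,M)=0$, then for all sufficiently large $S$ the map
$$H^2(\Gamma_S,M^*(1))\to\bigoplus_{v\in S,\ v\nmid\infty}H^2(k_v,M^*(1))$$
is injective.
\end{prop}
\begin{proof}
By Poitou-Tate duality (\cite[I.4.10]{Mil06}, after passing to the limit), the kernel is dual to
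$$\Sha_S=\ker\Big(H^1(\Gamma_S,M)\to\bigoplus_{v\in S,\ v\nmid\infty}H^1(k_v,M)\Big).$$
Fix $S_0$ outside which $M$ is unramified, and let $S\supset S_0$. An element of $\Sha_S$ is unramified at the places of $S\setminus S_0$. So $\Sha_S$ is the subspace of $H^1(\Gamma_{S_0},M)$ of classes trivial at all finite $v\in S$. These subspaces of a finite-dimensional space decrease as $S$ grows, and their intersection is $\Sha(k,M)=0$. Hence they are eventually zero.
\end{proof}

\subsection{Fixed vectors of Frobenius}

\begin{prop}\label{fixed}
Let $\rho:\Gamma_k\to GL(M)$ be an irreducible representation. Assume that there is a non-empty open subset $\Omega\subset\Gamma_k$ such that $\rho(g)$ has the eigenvalue $1$ for every $g\in\Omega$. Then $\Sha(k,M)=0$.
\end{prop}
\begin{proof}
Let $e$ be a cocycle whose class lies in $\Sha(k,M)$. It defines a homomorphism
$$\tilde\rho=(e,\rho):\Gamma_k\to M\rtimes GL(M).$$
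Let $\tilde G$ and $G$ be the Zariski closures of the images of $\tilde\rho$ and $\rho$. The projection $\tilde G\to G$ is surjective. Its kernel is a closed subgroup of the vector group $M$, hence a linear subspace, and it is stable under $\Gamma_k$. So it is $0$ or $M$.

Suppose that the kernel is $0$. The group $G$ has a faithful irreducible representation, so its identity component $G^0$ is reductive, and all representations of $G$ are semisimple. The affine action of $\tilde G\cong G$ on $M$ therefore has a fixed point. This means that $e$ is a coboundary.

Suppose that the kernel is $M$, so that $\tilde G=M\rtimes G$. After shrinking $\Omega$, we may write $\Omega=g_0\Gamma'$, where $\Gamma'$ is an open subgroup with $\rho(\Gamma')\subset G^0$. The Zariski closure of $\tilde\rho(\Gamma')$ has finite index in the connected group $M\rtimes G^0$, so is equal to it. Hence $\tilde\rho(\Omega)$ is Zariski dense in the irreducible variety $M\times C$, where $C=\rho(g_0)G^0$. In particular $\det(h-1)=0$ for all $h\in C$.

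By Chebotarev's theorem, the Frobenius elements are dense in $\Omega$, so their images are Zariski dense in $M\times C$. The restriction of $e$ to any decomposition group is a coboundary. Thus a Frobenius element $g$ satisfies $e(g)\in(\rho(g)-1)M$. It follows that the morphism
$$M\times C\to M\times C,\qquad (x,h)\mapsto((h-1)x,h)$$
is dominant. This is impossible, since all its non-empty fibers have positive dimension.
\end{proof}

\begin{cor}\label{orth}
Let $M$ be an irreducible representation preserving a non-degenerate symmetric form. If $\dim M$ is odd, or if $\det M$ is non-trivial, then $\Sha(k,M)=0$.
\end{cor}
\begin{proof}
Put $a=\dim M$. An orthogonal transformation $h$ satisfies
$$\det(h-1)=\det(h)\det(1-h^{-1})=(-1)^a\det(h)\det(h-1).$$
So it has the eigenvalue $1$ if $\det(h)=(-1)^{a-1}$. Under either hypothesis this condition defines a non-empty open subset of $\Gamma_k$.
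\end{proof}

A character of infinite order never satisfies the hypothesis of Proposition~\ref{fixed}. However, Lemma~\ref{formal} 2) allows us to apply the proposition over a smaller field.

\begin{prop}\label{conjdual}
Let $k\subset\bar\QQ$ be totally imaginary and stable under a complex conjugation $c\in\Gamma_\QQ$. Let $\rho:\Gamma_k\to GL(M)$ be absolutely irreducible of odd dimension. Assume that $\gamma\mapsto\rho(c\gamma c)$ is isomorphic to the dual of $\rho$. Then $\Sha(k,M)=0$.
\end{prop}
\begin{proof}
Write $\rho^c(\gamma)=\rho(c\gamma c)$. If $\rho^c\cong\rho$, then $\rho$ is self-dual of odd dimension, hence orthogonal, and Corollary~\ref{orth} applies. Otherwise let $k^+\subset k$ be the fixed field of $c$. Then $I=\Ind_k^{k^+}M=M\oplus cM$ is irreducible. By Lemma~\ref{formal} 2) and Proposition~\ref{fixed}, it is enough to show that every $g=c\gamma$ with $\gamma\in\Gamma_k$ has a non-zero fixed vector in $I$.

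By hypothesis there is a non-degenerate bilinear form $b$ on $M$ with
$$b(\rho^c(\gamma)x,\rho(\gamma)y)=b(x,y)\quad\text{for all }\gamma\in\Gamma_k.$$
As $c^2=1$, the transpose of $b$ has the same property. By Schur's lemma $b$ is symmetric or alternating, and as $\dim M$ is odd it is symmetric. For a given $\gamma$, consider the alternating form
$$b(\rho(\gamma)x,y)-b(\rho(\gamma)y,x)=b\big((\rho(\gamma)-\rho^c(\gamma)^{-1})x,y\big).$$
It is degenerate, again because $\dim M$ is odd. So $\rho^c(\gamma)\rho(\gamma)=\rho(g^2)$ fixes a vector $x\ne0$ of $M$. Then $x+gx$ is fixed by $g$, and it is non-zero since $gx\in cM$.
\end{proof}

\begin{cor}\label{geom}
Let $X$ be smooth projective over $k$, and let $M\subset H^{2r}(\bar X,r)\otimes E$ be a semisimple subrepresentation. Let $G^0$ be the identity component of the Zariski closure of the image of $\Gamma_k$ in $GL(M)$. Assume that every irreducible constituent of $M\otimes_E\bar\QQ_\ell$ under $G^0$ either has dimension $1$, or has the weight $0$ with respect to a maximal torus. Then $\Sha(k,M)=0$.
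\end{cor}
\begin{proof}
By Lemma~\ref{formal} we may enlarge $k$ and $E$ and pass to a direct summand. So we may assume that the Zariski closure is $G^0$ and that $M$ is absolutely irreducible. If $M$ has the weight $0$, every semisimple element of the reductive group $G^0$ has the eigenvalue $1$. These elements are Zariski dense, so Proposition~\ref{fixed} applies with $\Omega=\Gamma_k$.

Otherwise $M$ is a character $\chi$. We may assume that $k$ is totally imaginary and Galois over $\QQ$. The character $\chi$ is Hodge-Tate above $\ell$ \cite{Fal88}. Hence it is locally algebraic, and comes from an algebraic Hecke character \cite[Ch.~III]{Ser68}. This Hecke character has weight $0$ by the Weil conjectures, so its infinity type $(n_\tau)_{\tau:k\to\CC}$ satisfies $n_\tau+n_{\bar\tau}=0$. By the theorem of Artin and Weil \cite[II.3]{Ser68}, $n_\tau$ depends only on the restriction of $\tau$ to the largest subfield of $k$ which is CM or totally real. On that subfield $\bar\tau=\tau\circ c$, for any complex conjugation $c$. Therefore $\chi\chi^c$ has trivial infinity type, so has finite order. After enlarging $k$, keeping it Galois over $\QQ$, we have $\chi^c=\chi^{-1}$. Now Proposition~\ref{conjdual} applies.
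\end{proof}

\section{Cycle classes over local fields}

In this section $K$ is a finite extension of $\QQ_p$, and $X$ is smooth projective of dimension $d$ over $K$. We keep the notation \eqref{VW}.

\begin{lem}\label{test}
Let $u\in F^2H^{2n}(X,n)$. Assume that $W^{\Gamma_K}$ is spanned by the images of classes $\tilde t\in H^{2r}(X,r)$ with $u\cup\tilde t=0$. Then $u=0$.
\end{lem}
\begin{proof}
Let $t\in W^{\Gamma_K}$ be the image of $\tilde t$. Since the spectral sequence is multiplicative, the trace of $u\cup\tilde t$ in $H^2(K,\Ql(1))$ is, up to sign, the value on $(u,t)$ of the pairing
$$H^2(K,V)\times H^0(K,V^*(1))\to H^2(K,\Ql(1)).$$
This pairing is perfect by Tate's local duality.
\end{proof}

We shall also use the following remark. If $\CX$ is a regular projective model of $X$ over $\CO_K$, every $z\in CH^n(X)_\QQ$ is a rational multiple of $c_n(\xi|_X)$ for some $\xi\in K_0(\CX)$. Indeed $K_0(\CX)\to K_0(X)$ is onto, and for subvarieties $Z_i$ of codimension $n$ one has $c_n(\sum m_i[\CO_{Z_i}])=(-1)^{n-1}(n-1)!\sum m_i[Z_i]$.

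\begin{thm}\label{local}
The map $\cl$ is zero on $F^2CH^n(X)$ in each of the following cases.
\begin{itemize}
\item[(a)] $n\in\{1,2,d\}$.
\item[(b)] $X$ has potentially good reduction.
\item[(c)] $X$ is an abelian variety and $\ell\ne p$.
\end{itemize}
\end{thm}
\begin{proof}
Let $z\in F^2CH^n(X)$. We freely replace $K$ by finite extensions. In particular we may assume that $X$ is geometrically connected.

\medskip

(a) Let $h$ be the class of a hyperplane section. For $n\le2$, hard Lefschetz shows that
$$h^{d-n}:H^{2n-2}(\bar X,n)\to H^{2d-2}(\bar X,d)$$
is a split injection of Galois modules. It is therefore injective on $H^2(K,-)$, and we may replace $z$ by $h^{d-n}z$. So let $n=d$ and $r=1$. We may assume that $z$ is supported on rational points. By Bertini's theorem there is a smooth geometrically connected curve $i:C\hookrightarrow X$ through these points, which is a complete intersection of hypersurface sections. Then $z=i_*D$, where $D$ has degree $0$. Let $J$ be the Jacobian of $C$.

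If $\ell\ne p$, then $J(K)$ has a pro-$p$ subgroup of finite index. So a multiple of $D$ is infinitely $\ell$-divisible in $\Pic(C)$. As $H^2(C,\Zl(1))$ is finitely generated, $\cl(D)=0$, and hence $\cl(z)=0$.

Let $\ell=p$. We use the syntomic cohomology of Nekov\'a\v r and Nizio{\l} \cite[Thm.~A]{NN16}, which requires no assumption on the reduction. For any variety $Z$ over $K$ there is a functorial spectral sequence
$$H^a_{\rm st}(K,H^b(\bar Z,1))\Longrightarrow H^{a+b}_{\rm syn}(Z,1),$$
with a functorial map to the Hochschild-Serre spectral sequence. Here $H^a_{\rm st}(K,-)$ is ${\rm Ext}^a(\QQ_p,-)$ in the category of potentially semistable representations. In particular $H^0_{\rm st}=H^0$, and $H^1_{\rm st}$ maps to the Bloch-Kato subspace $H^1_g$.

We apply Lemma~\ref{test}. We have $\cl(z)\cup\cl(h)=0$, because $CH^{d+1}(X)=0$. The space $W^{\Gamma_K}$ is spanned by $h$ and by the invariant classes $t$ with $i^*t=0$ in $H^2(\bar C,1)$. Take such a $t$. In the syntomic spectral sequence,
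$$i^*d_2(t)=d_2(i^*t)=0\in H^2_{\rm st}(K,H^1(\bar C,1)).$$
The map $i^*$ on $H^1(\bar X,1)$ is a split injection of Galois modules, since $i_*i^*$ is an isomorphism by hard Lefschetz. So $d_2(t)=0$. The next differential lands in $H^3_{\rm st}=0$. Hence $t$ lifts to $H^2_{\rm syn}(X,1)$. Let $\tilde t\in H^2(X,1)$ be the image of a lift.

Both $\cl(D)$ and $i^*\tilde t$ lie in $F^1H^2(C,1)$. Their cup product is thus, up to sign, the Tate pairing of their images in $H^1(K,H^1(\bar C,1))=H^1(K,V_pJ)$. The first image is a Kummer class. The second lies in $H^1_g(K,V_pJ)$, because $i^*\tilde t$ comes from $F^1H^2_{\rm syn}(C,1)$. Now $H^1_g(K,V_pJ)=H^1_f(K,V_pJ)$ is the span of the Kummer classes, and it is isotropic \cite[Prop.~3.8, Ex.~3.11]{BK90}. Therefore
$$\cl(z)\cup\tilde t=i_*(\cl(D)\cup i^*\tilde t)=0,$$
and Lemma~\ref{test} gives $\cl(z)=0$.

\medskip

(b) Let $\CX$ be a smooth projective model over $\CO_K$. By the remark above we may assume $z=c_n(\xi|_X)$ with $\xi\in K_0(\CX)$.

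Let $\ell\ne p$. The Leray filtration on $H^{2n}(\CX,n)$ has only two graded pieces, an $H^0$ and an $H^1$ of the residue field. They inject into $H^0(K,H^{2n}(\bar X,n))$ and $H^1(K,H^{2n-1}(\bar X,n))$. Since $z\in F^2CH^n(X)$, the class $c_n(\xi)$ is zero in $H^{2n}(\CX,n)$.

Let $\ell=p$. We use Besser's rigid syntomic cohomology of $\CX$ \cite{Bes00}. For reasons of weight, $1-\varphi/p^n$ is bijective on the crystalline $H^{2n-1}$ of the special fiber. So the cone defining syntomic cohomology gives an exact sequence
$$0\to H^{2n-1}_{\rm dR}(X)/{\rm Fil}^n\to H^{2n}_{\rm syn}(\CX,n)\to H^{2n}_{\rm dR}(X).$$
There is a map $H^{2n}_{\rm syn}(\CX,n)\to H^{2n}(X,n)$ compatible with Chern classes, which on the left-hand term induces the Bloch-Kato exponential
$$\exp:H^{2n-1}_{\rm dR}(X)/{\rm Fil}^n\to H^1(K,H^{2n-1}(\bar X,n))$$
(see \cite[Section~9]{Bes00}, which rests on work of Nizio{\l}). The kernel of $\exp$ is a quotient of the kernel of $1-\varphi/p^n$ \cite[Section~3]{BK90}, so is zero. As $z$ is homologically trivial, the syntomic class $c_n(\xi)$ lies in the left-hand term. Its image under $\exp$ is $\cl^1(z)=0$. So it is zero, and so is $\cl(z)$.

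\medskip

(c) After a finite extension, $X$ has a regular projective model $\CX$ with the following properties \cite{Kun98}. The reduced special fiber $Y=\bigcup Y_j$ is a strict normal crossings divisor. Each $\bar Y_j$ is a Zariski locally trivial fibration in smooth projective toric varieties over an abelian variety. The cohomology of $\bar Y_j$ is then a sum of Tate twists of that of the abelian variety, so Frobenius acts semisimply on it.

Let $I\subset\Gamma_K$ be the inertia group, and let the superscript ${\rm ur}$ denote base change to the maximal unramified extension. Consider
$$H^{2r}(\bar Y,r)=H^{2r}(\CX^{\rm ur},r)\to H^{2r}(X^{\rm ur},r)\to W^I.$$
The second map is onto, because $I$ has $\ell$-cohomological dimension $1$. The cokernel of the first embeds in $H^{2r+1}_{\bar Y}(\CX^{\rm ur},r)$. By purity for the strata of $Y$, this group has weights $\ge1$. Hence any $t\in W^{\Gamma_K}$ is the image of an element $y$ of the generalized eigenspace of Frobenius for the eigenvalue $1$ in $H^{2r}(\bar Y,r)$.

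By the Mayer-Vietoris spectral sequence, the kernel of $H^{2r}(\bar Y,r)\to\bigoplus_jH^{2r}(\bar Y_j,r)$ has weights $<0$. So this generalized eigenspace embeds in a semisimple Frobenius module, and $y$ is fixed by Frobenius. It therefore lifts to $H^{2r}(Y,r)=H^{2r}(\CX,r)$. Thus $t$ has a lift $\tilde t$ which extends to $\CX$. The class $\cl(z)$ extends to $\CX$ as well, by the remark above. So $\cl(z)\cup\tilde t$ comes from
$$H^{2d+2}(\CX,d+1)=H^{2d+2}(Y,d+1),$$
which is zero since $Y$ has cohomological dimension at most $2d+1$. We conclude by Lemma~\ref{test}.
\end{proof}

\section{Cycle classes over number fields}\label{global}

We return to a smooth projective variety $X$ over a number field $k$. Say that $(X,n,\ell)$ {\it satisfies} (L) if, at every finite place of $k$, one of the conditions (a), (b), (c) of Theorem~\ref{local} holds. This is automatic for $0$-cycles and in codimension at most $2$. It holds in all cases of Theorems~\ref{main} and~\ref{finite}; for Theorem~\ref{main} 1), recall that CM abelian varieties have potentially good reduction everywhere.

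\begin{thm}\label{crit}
Assume {\rm (L)}, and assume $\Sha(k,W)=0$. Then $\cl$ is zero on $F^2CH^n(X)$. More precisely, $\cl_S(z)=0$ for every $z\in F^2CH^n(X)$ and all sufficiently large $S$.
\end{thm}
\begin{proof}
By \eqref{clS}, $\cl_S(z)$ lies in $H^2(\Gamma_S,V)$, and $V=W^*(1)$. Its restrictions $\cl(z_{k_v})$ are zero by Theorem~\ref{local}. Now apply Proposition~\ref{hasse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We check that $\Sha(k,W)=0$. For $n=1$ the action on $W=H^{2d}(\bar X,d)$ has finite image, and Corollary~\ref{geom} applies. So for the surfaces in 3), 4), 5) we only have to consider $W=H^2(\bar X,1)$.

\medskip

1) After extending $k$ and the coefficients, $H^1(\bar X,\Ql)$ is a sum of characters. So is $W=(\bigwedge^{2r}H^1)(r)$, and Corollary~\ref{geom} applies.

\medskip

2) Let $H=H^1(\bar X,\Ql)$, and let $G^0$ be the identity component of the Zariski closure of the image of $\Gamma_k$ in $GL(H)$. By Faltings \cite{Fal83}, $G^0$ is reductive, and its commutant is the opposite algebra of $\End(X_{\bar k})\otimes\Ql$. A central element of $G^0$ lies in the center of the commutant. By our hypothesis it is a scalar $\lambda$. A polarization identifies $\Ql(-1)$ with a line in $\bigwedge^2H$, on which $\lambda$ acts by $\lambda^2$. Hence $\lambda$ acts trivially on $W=(\bigwedge^{2r}H)(r)$.

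Thus $W$ is a representation of the adjoint group of $G^0$. The highest weight of each irreducible constituent lies in the root lattice, so that constituent has the weight $0$. Corollary~\ref{geom} applies.

\medskip

3) The Galois action on the N\'eron-Severi part of $W$ has finite image. Let $T$ be the transcendental part of $H^2(X(\CC),\QQ(1))$. The Mumford-Tate conjecture holds for K3 surfaces (Tankeev, Andr\'e; see \cite{And96}). So $W$ is semisimple, and $G^0$ is obtained from the Hodge group of $T$ by extension of scalars. In the CM case it is a torus, and all constituents are characters.

In general, by Zarhin \cite{Zar83}, the endomorphism algebra $L$ of the Hodge structure $T$ is a totally real field or a CM field. In the first case the Hodge group is the restriction of scalars of the special orthogonal group of an $L$-bilinear form on $T$. If the Picard number is odd, so is $\dim_\QQ T$. Then $L$ has odd degree, hence is totally real, and $m=\dim_LT$ is odd. Every constituent of $T\otimes\bar\QQ_\ell$ is the standard representation of a factor $SO_m$, which has the weight $0$. In both cases Corollary~\ref{geom} applies.

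\medskip

4) Let $U$ be the open subset of a projective space which parametrizes the smooth surfaces of the given degree. The monodromy group of the primitive cohomology is Zariski dense in the full orthogonal group \cite{Bea86}. By Hilbert's irreducibility theorem for $\ell$-adic Lie groups \cite[10.6]{Ser89}, outside a thin subset of $U(k)$ the image of $\Gamma_k$ in the orthogonal group of $W_{\rm prim}$ equals that of $\pi_1(U)$. Then $W_{\rm prim}$ is irreducible and orthogonal, with non-trivial determinant. Corollary~\ref{orth} applies to both summands of $W=\Ql\oplus W_{\rm prim}$.

\medskip

5) The representation $W$ is semisimple \cite{Nek18}. After extending coefficients, it is the sum of a representation with finite image and of copies of the representations $W_\pi={\rm As}(\rho_\pi)(1)$ \cite{Lan79}, \cite{Nek18}. Here $\pi$ is a Hilbert eigenform of parallel weight $2$ and trivial central character, $\rho_\pi$ is its $2$-dimensional representation of $\Gamma_F$, with determinant $\Ql(-1)$, and ${\rm As}$ is tensor induction to $\Gamma_\QQ$. Thus $W_\pi$ is orthogonal of dimension $4$, and its determinant is the quadratic character of $F/\QQ$. (These properties do not depend on the sign convention for ${\rm As}$.)

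Let $M\subset W_\pi$ be an irreducible summand, which we may assume to be absolutely irreducible. If $\dim M=1$, Corollary~\ref{geom} applies. Otherwise the form is non-degenerate on $M$: if not, $M$ would be isotropic of dimension $2$, and $W_\pi\cong M\oplus M^*$ would have trivial determinant. If $\dim M=2$, then $\det M\ne1$, because $SO_2$ is commutative. If $\dim M=4$, then $\det M=\det W_\pi\ne1$. So Corollary~\ref{orth} applies in each of the dimensions $2,3,4$.
\end{proof}

\begin{cor}\label{appl}
\begin{itemize}
\item[1)] Conjecture~\ref{conj} holds, for all $n$ and $\ell$, for Fermat hypersurfaces of any degree and dimension over any number field.
\item[2)] Let $C$ be a smooth projective geometrically connected curve over $k$ with Jacobian $J$, such that $\End(J_{\bar k})$ has center $\ZZ$. Every $0$-cycle in the Albanese kernel of $C^m$ has class $0$ in $H^{2m}(C^m,m)$.
\item[3)] Assume that the Albanese variety of $\bar X$ has complex multiplication, or that its endomorphism ring has center $\ZZ$. Let $\mathcal E$ be a flat bundle on $X$ which over $\bar k$ is a successive extension of flat line bundles. Then $c_n(\mathcal E)=0$ in $H^{2n}(X,n)$ for $n\ge2$.
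\end{itemize}
\end{cor}
\begin{proof}
1) By the inductive structure of \cite{SK79}, over a finite extension the Chow motive of a Fermat hypersurface is a direct summand of a sum of Tate twists of motives of powers of a Fermat curve. We may replace these by powers of its Jacobian, which has complex multiplication. So there are correspondences $\alpha_j$ to CM abelian varieties, and $\beta_j$ in the other direction, with $z=\sum_j\beta_{j*}\alpha_{j*}z$. If $z$ lies in $F^2$, so do the $\alpha_{j*}z$. Their classes vanish by Theorem~\ref{main} 1).

2) On $0$-cycles of degree $0$, the map $\cl^1$ is the Albanese map followed by the Kummer map \cite[Section~9]{Jan90}. So the Albanese kernel lies in $F^2$. The representation $H^2(\bar C^m,1)$ is a sum of trivial representations and of direct summands of $H^2(\bar J\times\bar J,1)$. Its group $\Sha$ vanishes by the proof of Theorem~\ref{main} 2), and Theorem~\ref{crit} applies.

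3) We may extend $k$. A flat line bundle has a power which is pulled back from $\Pic^0(A)$, where $A$ is the Albanese variety. So $c_n(\mathcal E)$ is a rational combination of pull-backs of products of $n$ elements of $\Pic^0(A)$. A product of two such elements lies in $F^2CH^2(A)$, and its class is zero by Theorem~\ref{main}.
\end{proof}

For Theorem~\ref{finite} we replace Proposition~\ref{fixed} by the following lemma, which is in the spirit of \cite{Ser64}. For a finite Galois module $P$, let $\Sha^i(k,P)\subset H^i(k,P)$ be the subgroup of classes trivial at all places.

\begin{lem}\label{bounded}
Let $T$ be a finitely generated $\Zl$-module with a continuous action of some $\Gamma_S$, such that $T\otimes\QQ$ is semisimple. The exponent of $\Sha^2(k,T/\ell^m)$ is bounded independently of $m$.
\end{lem}
\begin{proof}
The assertion is compatible with direct sums, and depends only on $T\otimes\QQ$. So we may assume that $T$ is a lattice in an irreducible representation. Put $\Lambda={\rm Hom}(T,\Zl(1))$ and $M=\Lambda\otimes\QQ$. Let $\Delta\subset GL(\Lambda)$ be the image of $\Gamma_k$. By Poitou-Tate duality, $\Sha^2(k,T/\ell^m)$ is dual to $\Sha^1(k,\Lambda/\ell^m)$. A class in the latter group restricts to a locally trivial homomorphism over the splitting field of $\Lambda/\ell^m$. This homomorphism is zero by Chebotarev's theorem. Hence $\Sha^1(k,\Lambda/\ell^m)\subset H^1(\Delta,\Lambda/\ell^m)$.

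Consider the exact sequence
$$H^1(\Delta,\Lambda)\to H^1(\Delta,\Lambda/\ell^m)\to H^2(\Delta,\Lambda)_{\rm tors}.$$
As $\Delta$ is a compact $\ell$-adic Lie group, the $H^i(\Delta,\Lambda)$ are finitely generated, and $H^1(\Delta,M)$ embeds in the Lie algebra cohomology $H^1(\mathfrak d,M)$ \cite{Laz65}. It remains to see that $H^1(\Delta,M)=0$. This is clear if $\Delta$ is finite. Otherwise $M^{\mathfrak d}$ is a proper subrepresentation, so is zero. As $\mathfrak d$ acts faithfully and semisimply, it is reductive, and $H^1(\mathfrak d,M)=0$ by \cite[Thm.~10]{HS53}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
We use only (L) and the semisimplicity of $V$, which follows from \cite{Fal83} and \cite{And96}. By restriction and corestriction we may assume that $k$ is totally imaginary. Then $\Gamma_k$ and $\Gamma_S$ have $\ell$-cohomological dimension at most $2$, so $F^3=0$ also with integral and finite coefficients.

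Put $T=H^{2n-2}(\bar X,\Zl(n))$. By \eqref{clS}, the class in $H^{2n}(\CX_S,\Zl(n))$ of some multiple $N_1z$ is the image of an element $u\in H^2(\Gamma_S,T)$. By Theorem~\ref{local}, the restriction of $u$ to $H^2(k_v,T)$ is torsion for $v\in S$. After multiplying $N_1$ and $u$ by an integer, it is zero. For $v\notin S$ the restriction factors through the cohomology of the residue field, so is zero too. Hence the image $u_m$ of $u$ in $H^2(k,T/\ell^m)$ lies in $\Sha^2(k,T/\ell^m)$. By Lemma~\ref{bounded} it is killed by an integer $N_2$ independent of $m$. The class of $N_1z$ in $H^{2n}(X,\ZZ/\ell^m(n))$ is the image of $u_m$, so we can take $N=N_1N_2$.
\end{proof}

\begin{rmk}[Two examples]
For a curve $C$ of genus $g$ with canonical divisor $K_C$, the Faber-Pandharipande cycle $K_C\times K_C-(2g-2)\Delta_*K_C$ lies in the Albanese kernel of $C\times C$. It is not torsion for the generic complex curve of genus $g\ge4$ \cite{GG03}. Over a number field, Corollary~\ref{appl} 2) shows that its continuous class is zero whenever $\End(J_{\bar k})=\ZZ$.

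The projective Shimura varieties attached to hermitian spaces of signature $(m,1)$, $m\ge2$, at one real place and definite at the others have CM Albanese varieties \cite{Liu21}. On them Corollary~\ref{appl} 3) gives the vanishing theorem of \cite{EH17}, in degrees $n\ge2$, for flat bundles which are not automorphic.
\end{rmk}

\begin{rmk}[What is left]\label{left}
By Theorem~\ref{crit}, Conjecture~\ref{conj} for $0$-cycles on an arbitrary $X$ follows from $\Sha(k,H^2(\bar X,1))=0$. This group is contained in a Bloch-Kato Selmer group of weight $0$, so it is expected to vanish. The simplest case which escapes our argument is a product of two elliptic curves over $\QQ$ without complex multiplication which are not isogenous over $\bar\QQ$. The monodromy group of the transcendental part of $H^2(\bar X,1)$ is then $SO_4$, whose general element has no fixed vector. At a prime where Frobenius has no fixed vector, every unramified class is already trivial, so removing that prime gains nothing. In this case we obtain only Theorem~\ref{finite}.
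\end{rmk}

\end{document}
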